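\documentclass[onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\cX}{{\cal X}}
\newcommand{\cY}{{\cal Y}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cV}{{\cal V}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cR}{{\cal R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathbb{V}}
\newcommand{\step}[2]{\par\smallskip\noindent{\bf Step #1:} #2.\par\noindent}
\newcommand{\done}{\hfill$\blacksquare$\par}

\begin{document}
\title{Secure list decoding over general channels:\\ capacity regions and second-order asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In Hayashi's secure list decoding, the receiver's list contains the message, the receiver cannot single it out, and the sender cannot name a second entry of the list. We determine all four capacity regions of this problem for every memoryless channel of finite capacity, with arbitrary alphabets. The known outer bound is not tight in general. We then study fixed error probabilities when the input alphabet is finite. On the flat part of the boundary we find the exact second-order term, which has order $\sqrt n$. On the curved part and at the largest message rate, a dishonest sender typically forces a loss of order $\sqrt n\log n$, governed by a $\chi^2$ divergence. We determine its coefficient within a factor of two, and exactly when the sender may name a slowly growing number of entries.
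\end{abstract}
\begin{IEEEkeywords}
list decoding; security condition; capacity region; strong converse; second-order rate
\end{IEEEkeywords}

\section{Introduction}
A list decoder, in the sense of Elias \cite{Elias} and Wozencraft \cite{Wo}, succeeds when the transmitted message is among its $\sL$ candidates. With $\sM$ messages, the optimal rate of $\sM/\sL$ is the channel capacity \cite{Nish,Haya}. Hayashi \cite{H19} added two security requirements. The receiver, Bob, should be unable to identify the message. The sender, Alice, should be unable to predict another element of his list. Security is called weak when Alice is assumed to use the prescribed encoder, and strong when she may send any input. Since the encoder can be deterministic or stochastic, there are four capacity regions.

For a finite input alphabet, the paper \cite{H19} gave an outer bound on three of these regions. Under a variance condition, it showed that the bound is tight at low message rates, and at all rates for a restricted class of channels. It left general channels as an open problem. The later paper \cite{H22}, which measures Bob's ignorance by equivocation, determined the regions of deterministic codes for non-redundant channels, in which no output distribution is a mixture of the others. It also allowed infinite input alphabets, with honest Alice confined to a fixed finite subset. Both papers concern first-order rates with vanishing errors.

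This paper has two results. Theorem \ref{T1} solves the open problem of \cite{H19}. It gives all four regions for every channel of finite capacity, without non-redundancy or any restriction on the alphabets. In general there are three different regions among the four.

Theorem \ref{T2} gives second-order asymptotics. To our knowledge it is new even for the binary symmetric channel. For ordinary coding and list decoding the second-order term has order $\sqrt n$ \cite{Strassen,H09,PPV,TM}. We show that strong security costs nothing at this order on the flat part of the boundary. On the curved part and at the largest message rate it typically costs $\Theta(\sqrt n\log n)$ bits, because Alice can change about $\sqrt n$ letters of a codeword without being noticed. When Alice must be bound to a single message, our two bounds on this cost differ by a factor of two, which we do not remove.

Several ingredients come from earlier work. Winter, Nascimento and Imai \cite{WNI} used extreme inputs and codes of large Hamming distance for commitment, and additive tests against a dishonest sender appear in \cite{H22}. Without the list constraint, weak security is the requirement of identification \cite{AD,SPBD}. For deterministic identification over the binary symmetric channel, the paper \cite{Liu} placed the loss between the orders $\log n$ and $\sqrt n\log n$. Identification against a dishonest sender was studied for Gaussian channels in \cite{CDBW}. Our attack on a general decoder applies the square-root law of covert communication \cite{WWZ,TB}.

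Section \ref{S2} fixes the setting, Section \ref{S3} introduces the information quantities, and Section \ref{S4} states the results. The converse and direct parts are proved in Sections \ref{S5} and \ref{S6}.

\section{Problem setting}\label{S2}
A channel is a family $(W_x)_{x\in\cX}$ of distributions, called rows, on a measurable space $\cY$. The nonempty set $\cX$ is arbitrary. For a word $x=(x_1,\dots,x_n)$, we write $W_x$ for the product distribution, and $\E_x,\Var_x$ for its mean and variance. The Hamming distance is $d$, the standard normal distribution function is $\Phi$, and $\log$ has base $2$.

A code of length $n$ has $\sM$ messages and list size $\sL$, where $1\le\sL\le\sM$. A deterministic encoder assigns a word $\phi(m)\in\cX^n$ to the message $m$. A stochastic encoder assigns a finitely supported distribution on $\cX^n$. Bob lists $m$ when his output lies in a measurable set $D_m\subset\cY^n$, and each output lies in at most $\sL$ of these sets. Put $a_m(x):=W_x(D_m)$, averaged over $x$ when the argument is a distribution. The conditions of \cite{H19} are measured by
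\begin{align*}
\epsilon_A&:=\max_m\,[1-a_m(\phi(m))] &&\text{(verifiability)},\\
\delta_B&:=\sup_\psi\frac1\sM\sum_m W_{\phi(m)}\{\psi(y)=m\}&&\text{(non-decodability)},\\
\delta_C&:=\max_{m\ne m'}a_{m'}(\phi(m))&&\text{(honest Alice)},\\
\delta_D&:=\sup\{a_{m'}(x): x\in\cX^n,\ m\neq m',\ a_m(x)\ge\tfrac12\}&&\text{(dishonest Alice)}.
\end{align*}
Here $\psi$ ranges over single-element decoders, and an empty supremum is $0$.

We also use $\beta_\ell$, the supremum over $x\in\cX^n$ of the $(\ell+1)$-th largest of $a_1(x),\dots,a_\sM(x)$, with $\beta_\ell=0$ if $\sM\le\ell$. Thus $\beta_\ell\le\delta$ means that, whatever Alice sends, at most $\ell$ messages are listed with probability above $\delta$. The parameter $\beta_1$ is the binding parameter of \cite{H22}. The definitions give
\begin{equation}\label{rel}
\beta_1<\tfrac12\ \Rightarrow\ \delta_D\le\beta_1,\qquad
\delta_D<\tfrac12\ \Rightarrow\ \beta_1\le\tfrac12 .
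\end{equation}

A sequence of codes is strongly secure if $\epsilon_A,\delta_B,\delta_D\to0$, and weakly secure if $\epsilon_A,\delta_B,\delta_C\to0$. Its rate pair is $(R_1,R_2)=\lim\frac1n(\log\sM,\log\sL)$. The sets of achievable pairs are $\cR_{s,d},\cR_{s,s},\cR_{w,d},\cR_{w,s}$. The first index means strong or weak, and the second means deterministic or stochastic. A diagonal argument shows that these sets are closed.

\section{Information quantities}\label{S3}
\subsection{Quantities for the capacity regions}
Let $C$ be the supremum of the mutual information over finitely supported inputs. We assume $C<\infty$, which is automatic if $\cX$ or $\cY$ is finite. Let $\cS$ be the set of distinct rows, and $\cK$ its closed convex hull in total variation. When $\cK$ is a polytope, that is, the convex hull of a finite set, we denote its vertex set by $\cV$. This is always the case for finite $\cX$.

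Let $\cE$ be a finite set of $k$ distinct distributions. We regard it as an input alphabet, and write $W_u$ for the distribution $u\in\cE$. For a distribution $P$ on $\cE$, let $H(P)$ be its entropy and put
\begin{gather*}
W_P:=\sum_uP(u)W_u,\qquad \iota_u:=\log\frac{dW_u}{dW_P},\\
I(P):=\sum_uP(u)\E_u\iota_u,\qquad V(P):=\sum_uP(u)\Var_u\iota_u ,
\end{gather*}
where $u$ ranges over the support of $P$. If $P$ is a type, $T_P\subset\cE^n$ is its type class, and $\iota_c(y):=\sum_i\iota_{c_i}(y_i)$ for $c\in T_P$.

We call $\cE$ noiseless if its elements are pairwise mutually singular, and then put $\cC(\cE):=\emptyset$. Otherwise $0<I(P)<H(P)$ for every $P$ of full support, and we put
\[
\cC(\cE):=\bigcup_P\{(R_1,R_2): 0\le R_2\le R_1\le H(P),\ R_1-R_2\le I(P)\}.
\]
We also need the unbounded region
\[
\cC_\infty:=\{(R_1,R_2):0\le R_2\le R_1,\ R_1-R_2\le C\}.
\]

\begin{lem}\label{L1}
The functions $I$ and $V$ are continuous. If types $P_n$ converge to $P$ and $c\in T_{P_n}$, then under $W_c$ the variable $(\iota_c-nI(P_n))/\sqrt n$ converges in law to $N(0,V(P))$.
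\end{lem}

\subsection{Quantities for the second order}
Let $\cK$ be a polytope, and take $\cE=\cV$ with $k\ge2$. Every row is a mixture of vertices. Every vertex is a limit of rows, since $\cK$ is the convex hull of the compact set $\overline{\cS}$. Hence $\max_PI(P)=C$, by data processing and lower semicontinuity. Define
\[
f(R):=\max\{I(P):H(P)\ge R\},\qquad H_0:=\max\{H(P):I(P)=C\}
\]
for $0\le R\le\log k$, and let $\Pi_R$ be the set of maximizers defining $f(R)$. The function $f$ is concave, and equals $C$ exactly on $[0,H_0]$. We call $R<H_0$ the flat part and $H_0<R<\log k$ the curved part.

\begin{lem}\label{L2}
On the curved part, the right derivative $-\lambda_R$ of $f$ is negative, and $\Pi_R$ consists of one distribution $P_R$. It has full support and is continuous in $R$.
\end{lem}

Let $\chi^2(\mu\|\nu):=\int(d\mu/d\nu-1)^2d\nu$, which is $\infty$ if $\mu$ is not absolutely continuous with respect to $\nu$. With $Q$ ranging over distributions on $\cV\setminus\{u\}$, define
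\begin{equation}\label{gam}
\gamma_u:=\Big(\min_Q\chi^2(W_Q\|W_u)\Big)^{-1},\qquad
\Gamma(P):=\sum_uP(u)\gamma_u .
\end{equation}

\begin{lem}\label{L3}
The minimum in \eqref{gam} exists and is positive. Moreover, $\gamma_u$ is the infimum of $\Var_u\xi_u$ over bounded functions $\xi_u$ satisfying
\begin{equation}\label{xi}
\E_u\xi_u=0,\qquad \E_{u'}\xi_u\ge1\quad(u'\in\cV\setminus\{u\}).
\end{equation}
\end{lem}

These three lemmas are proved in the appendices.

\section{Main results}\label{S4}
\begin{thm}\label{T1}
For every channel of finite capacity,
\begin{align*}
\cR_{s,d}=\cR_{s,s}&=\begin{cases}\cC(\cV)&\text{if $\cK$ is a polytope},\\ \cC_\infty&\text{otherwise},\end{cases}\\
\cR_{w,d}&=\begin{cases}\cC(\cS)&\text{if $\cS$ is finite},\\ \cC_\infty&\text{otherwise},\end{cases}\\
\cR_{w,s}&=\begin{cases}\emptyset&\text{if $C=0$},\\ \cC_\infty&\text{otherwise}.\end{cases}
\end{align*}
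The nonempty bounded regions satisfy a strong converse. Namely, let $\epsilon+\delta<1$. If $\cK$ is a polytope and $\cV$ is not noiseless, the rate pair of any sequence of codes with $\epsilon_A\le\epsilon$ and $\beta_1\le\delta$ lies in $\cC(\cV)$. If $\cS$ is finite and not noiseless, the rate pair of any sequence of deterministic codes with $\epsilon_A\le\epsilon$ and $\delta_C\le\delta$ lies in $\cC(\cS)$.
\hfill$\square$
\end{thm}

Next, fix $\epsilon,\delta,\delta'\in(0,1)$ with $\epsilon+\delta<1$, and put
\[
\tau:=\Phi^{-1}(1-\epsilon)-\Phi^{-1}(\delta)>0 .
\]
Let $\ell=\ell_n$ be integers with $1\le\ell\le n$. A code is admissible if $\epsilon_A\le\epsilon$, $\delta_B\le\delta'$ and $\beta_\ell\le\delta$. Let $\sL_n^*(R)$ be the smallest list size of an admissible code with $\lceil2^{nR}\rceil$ messages. Let $\sM_n^*$ be the largest number of messages of an admissible code. Write $P_{\rm uni}$ for the uniform distribution on $\cV$.

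\begin{thm}\label{T2}
Let $\cK$ be a polytope whose vertex set has $k$ elements and is not noiseless. The following hold for deterministic and for stochastic encoders.

(a) For $C<R<H_0$,
\begin{equation}\label{gauss}
\log\sL_n^*(R)=n(R-f(R))-\max_{P\in\Pi_R}\Big[\sqrt{nV(P)}\,\Phi^{-1}(\epsilon)\Big]+o(\sqrt n).
\end{equation}

(b) Suppose that $\Gamma$ is not identically zero. Then
\[
\log\sM_n^*=n\log k-\theta_n\frac\tau2\sqrt{n\Gamma(P_{\rm uni})}\,\log n+o(\sqrt n\log n),
\]
and for $H_0<R<\log k$,
\[
\log\sL_n^*(R)=n(R-f(R))+\theta_n'\lambda_R\frac\tau2\sqrt{n\Gamma(P_R)}\,\log n+o(\sqrt n\log n),
\]
where $\theta_n,\theta'_n\in[1,1+1/\ell]$. In particular, both second-order terms are exact when $\ell\to\infty$, however slowly.

(c) Suppose that no vertex is absolutely continuous with respect to another. Then $\log\sM_n^*=n\log k+O(\log n)$, and \eqref{gauss} also holds for $H_0<R<\log k$.
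\hfill$\square$
\end{thm}

For finite $\cY$, exactly one of (b) and (c) applies. Case (b) occurs if and only if the support of some vertex contains that of another.

\begin{corollary}
Let $\cX$ be finite, with distinct rows that are not pairwise mutually singular. The outer bound of \cite{H19} always equals $\cR_{w,d}$. It equals $\cR_{s,d}=\cR_{s,s}$ if and only if the channel is non-redundant.
\end{corollary}
\begin{IEEEproof}
Since $H$ and $I$ are concave, the auxiliary variable in that bound can be dropped, so the bound is $\cC(\cS)$. Non-redundancy means $\cV=\cS$. Otherwise $\cC(\cV)$ has no point with $R_1=\log|\cS|$.
\end{IEEEproof}

\begin{corollary}
Let $\epsilon,\delta<1/2$, and define admissibility by $\delta_D\le\delta$ in place of $\beta_\ell\le\delta$. Then (a) and (c) are unchanged, and (b) holds with $\theta_n,\theta_n'\in[\Phi^{-1}(1-\epsilon)/\tau,\,2]$. The loss in (b) is therefore still $\Theta(\sqrt n\log n)$.
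\end{corollary}
\begin{IEEEproof}
By \eqref{rel}, this class of codes lies between those with $\beta_1\le\delta$ and $\beta_1\le1/2$.
\end{IEEEproof}

For example, the binary symmetric channel with crossover probability $p\in(0,1/2)$ has
\[
\log\sM_n^*=n-\theta_n\frac{\tau\sqrt{p(1-p)}}{2(1-2p)}\sqrt n\log n+o(\sqrt n\log n).
\]
If we add a third input that produces a fair coin, the supremum of $R_1$ is $1$ in $\cR_{s,s}$, $\log3$ in $\cR_{w,d}$, and $\infty$ in $\cR_{w,s}$. The Z-channel with $W_0(0)=1$ and $W_1(0)=p$ has a curved part, and $\Gamma(P)=P(1)p/(1-p)$. The binary erasure channel falls under (c). For the amplitude-limited Gaussian channel, the rows are linearly independent, so all four regions equal $\cC_\infty$.

\section{Proof of the converse parts}\label{S5}
We prepare two lemmas in the following setting. The set $\cE$ is finite. For each $n$, we have a list decoder and words $c_m\in\cE^n$ with $a_m(c_m)\ge1-\epsilon$, and each word is used by at most $n$ messages. Let $P_n$ be the most frequent type among the $c_m$, and ${\cal M}'$ the set of messages of this type. Then $|{\cal M}'|\ge\sM(n+1)^{-k}$. We assume $P_n\to P$.

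\begin{lem}\label{L4}
In this setting,
\begin{align}
\log\sM&\le nH(P_n)+O(\log n),\label{c1}\\
\log(\sM/\sL)&\le nI(P_n)+\sqrt{nV(P)}\,\Phi^{-1}(\epsilon)+o(\sqrt n).\label{c2}
\end{align}
\end{lem}
\begin{IEEEproof}
The bound \eqref{c1} follows from $|{\cal M}'|\le n|T_{P_n}|$. For \eqref{c2} we use the meta converse for lists \cite{Haya}. For $m\in{\cal M}'$ and any real $T$,
\[
1-\epsilon\le W_{c_m}\{\iota_{c_m}>T\}+2^TW_{P_n}^{\otimes n}(D_m).
\]
Take $T=nI(P_n)+\sqrt n(\sqrt{V(P)}\Phi^{-1}(\epsilon)+\eta)$ with $\eta>0$. The first term on the right does not depend on $m$. By Lemma \ref{L1}, its limit is less than $1-\epsilon$. Since $\sum_mW_{P_n}^{\otimes n}(D_m)\le\sL$, summation gives $|{\cal M}'|=O(2^T\sL)$. Let $\eta\to0$.
\end{IEEEproof}

The next lemma is the source of the $\sqrt n\log n$ term.

\begin{lem}\label{L5}
Suppose also that $\cE=\cV$, that $P$ has full support with $\Gamma(P)>0$, and that each $z\in\cV^n$ satisfies $a_m(z)>\delta$ for at most $n$ messages. Then
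\begin{equation}\label{c3}
\log\sM\le nH(P_n)-\frac\tau2\sqrt{n\Gamma(P)}\,\log n+o(\sqrt n\log n).
\end{equation}
\end{lem}
\noindent{\it Proof:} Write $\Gamma=\Gamma(P)$, fix $\sigma\in(0,\tau)$, and put $t:=\sigma\sqrt{n\Gamma}$. Let $m\in{\cal M}'$ and $c=c_m$. The estimates below depend only on the type of $c$, so they are uniform in $m$.

\step{1}{A random attack}
Let $Q_u$ attain the minimum in \eqref{gam}, and put $p_u:=\sigma\gamma_u/\sqrt{n\Gamma}$. Form a word $Z$ from $c$ as follows. Independently at each position, replace the letter $u$, with probability $p_u$, by a letter drawn from $Q_u$.

Put $g_u:=dW_{Q_u}/dW_u-1$ if $\gamma_u>0$, and $g_u:=0$ otherwise. The output for the input $Z$ has density
\[
\Lambda=\prod_i(1+A_i),\qquad A_i:=p_{c_i}g_{c_i}(y_i),
\]
with respect to $W_c$. Under $W_c$, the $A_i$ are independent and centered, and
\[
\sum_i\E_cA_i^2=\sum_{u:\gamma_u>0}nP_n(u)\frac{p_u^2}{\gamma_u}\to\sigma^2 .
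\]
The variables $\sqrt nA_i$ have finitely many fixed laws, each of finite variance. Hence $\sum_iA_i$ converges in law to $N(0,\sigma^2)$, while $\sum_iA_i^2\to\sigma^2$ and $\max_i|A_i|\to0$ in probability. Expanding $\ln(1+A_i)$ shows that $\ln\Lambda$ converges in law to $N(-\sigma^2/2,\sigma^2)$.

\step{2}{Every decoder accepts the attack often}
Put $q:=\Phi^{-1}(1-\epsilon)$ and $s:=\exp(\sigma q-\sigma^2/2)$. Since $\Lambda1_{D_m}\ge s1_{D_m}-(s-\Lambda)_+$, we have
\[
\E\,a_m(Z)=\E_c[\Lambda1_{D_m}]\ge s\Phi(q)-\E_c(s-\Lambda)_+ .
\]
The function $(s-\Lambda)_+$ is bounded and continuous for $\Lambda\ge0$. By Step 1, its mean tends to $s\Phi(q)-\Phi(q-\sigma)$. Thus
\[
\liminf\E\,a_m(Z)\ge\Phi(q-\sigma)>\Phi(q-\tau)=\delta.
\]
Since $\Pr\{a_m(Z)>\delta\}\ge\E\,a_m(Z)-\delta$, this probability is at least some constant $2\alpha>0$ for large $n$.

\step{3}{Counting}
The variable $d(Z,c)$ has mean $t(1+o(1))$, and its variance is at most its mean. Fix $\eta\in(0,1)$. For large $n$, the set
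\[
B_m:=\{z:a_m(z)>\delta,\ (1-\eta)t\le d(z,c)\le2t\}
\]
therefore has probability at least $\alpha$. Each element has probability at most $(\max_up_u)^{(1-\eta)t}$. Hence
\[
\log|B_m|\ge(1-\eta)\frac t2\log n-O(\sqrt n).
\]
All words in $B_m$ have types within $O(n^{-1/2})$ of $P_n$. Since $P$ has full support, $H$ is Lipschitz near $P$. So there are at most $2^{nH(P_n)+O(\sqrt n)}$ words of these types. Each lies in at most $n$ of the sets $B_m$. Thus
\[
\sum_{m\in{\cal M}'}|B_m|\le 2^{nH(P_n)+O(\sqrt n)}.
\]
Letting $\eta\to0$ and $\sigma\to\tau$ gives \eqref{c3}.\done

\medskip
\noindent{\it Proof of the converse parts of Theorems \ref{T1} and \ref{T2}:}

\step{1}{Reduction to vertices}
Let $\cK$ be a polytope, and consider stochastic codes with $\epsilon_A\le\epsilon$ and $\beta_\ell\le\delta$. Write each row as a mixture of vertices. Sending $m$ then amounts to sending a random word $Z_m\in\cV^n$ with $\E\,a_m(Z_m)\ge1-\epsilon$. So some $c_m\in\cV^n$ has $a_m(c_m)\ge1-\epsilon>\delta$.

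Since vertices are limits of rows, each $z\in\cV^n$ has $a_m(z)>\delta$ for at most $\ell\le n$ messages. Every subsequence therefore has a further subsequence in the setting of Lemma \ref{L4}.

Likewise, let $\cS$ be finite, and consider deterministic codes with $\epsilon_A\le\epsilon$ and $\delta_C\le\delta$. Their codewords are distinct as elements of $\cS^n$. So Lemma \ref{L4} applies with $\cE=\cS$.

\step{2}{Outer bounds in Theorem \ref{T1}}
Dividing \eqref{c1} and \eqref{c2} by $n$ gives both strong converses. Together with \eqref{rel}, they give the outer bounds $\cC(\cV)$ and $\cC(\cS)$ when these sets are nonempty. For any channel and code, Fano's inequality for lists gives
\[
\log\sM\le nC+1+\log\sL+\epsilon_A\log\sM .
\]
So all four regions lie in $\cC_\infty$.

\step{3}{Empty regions}
Let $\cV$ be noiseless and $\delta_D<1/2$. Bob recovers $Z_m$ from his output. By \eqref{rel} and Step 1, at most one $m'$ has $a_{m'}(Z_m)>1/2$, and he outputs it. Markov's inequality gives $\delta_B\ge1-2\epsilon_A$.

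Now assume $\epsilon_A+\delta_C<1$. If $\cS$ is finite and noiseless, Bob recovers the message of any deterministic code, so $\delta_B=1$. If $C=0$, all rows coincide, which forces $\sM=1$ and $\delta_B=1$.

\step{4}{Bounds in Theorem \ref{T2}}
Take admissible codes with $\sM=\lceil2^{nR}\rceil$, along a subsequence with $P_n\to P$. By \eqref{c1}, $H(P)\ge R$. If $P\notin\Pi_R$, then $I(P)<f(R)$, and \eqref{c2} gives the claimed lower bounds on $\log\sL$ with a linear margin. So assume $P\in\Pi_R$.

In (a), insert $I(P_n)\le C$ in \eqref{c2}. On the curved part we have $P=P_R$, and concavity gives
\[
I(P_n)\le f(H(P_n))\le f(R)-\lambda_R(H(P_n)-R).
\]
Insert this in \eqref{c2}. Bound $H(P_n)-R$ from below by \eqref{c3} in (b), and by \eqref{c1} in (c).

For $\sM_n^*$ in (b), use \eqref{c3} if $P=P_{\rm uni}$, and \eqref{c1} otherwise. For $\sM_n^*$ in (c), use \eqref{c1}.\done

\section{Proof of the direct parts}\label{S6}
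\subsection{Preparation}
Bob lists a message when it passes two tests. The first controls the size of the list, and the second binds Alice. For $1\le t\le n$, a Hamming ball of radius $t$ in $\cE^n$ has at most $2^{b(t)}$ points, where $b(t):=t\log(3kn/t)$. The next two lemmas are proved at the end of this section.

\begin{lem}\label{L6}
Let $P$ be a type on a finite set $\cE$, let $T$ be real, and suppose that
\begin{align}
\log\sM&\le nH(P)-(1+1/\ell)b(t)-k\log(n+1)-3,\label{d1}\\
\sL&\ge2(n+1)^{k+2}2^{-T}\sM.\label{d2}
\end{align}
Then there are words $c_1,\dots,c_\sM\in T_P$ and sets $G_1,\dots,G_\sM\subset\cY^n$ such that:

(i) each output lies in at most $\sL$ of the $G_m$;

(ii) $1-W_{c_m}(G_m)\le W_{c_m}\{\iota_{c_m}\le T\}+1/n$ for all $m$;

(iii) each ball of radius $t$ contains $c_m$ for at most $\ell$ messages $m$.
\end{lem}

\begin{lem}\label{L7}
Let $\cK$ be a polytope with $k\ge2$, let $\ell$ be fixed, and let $P_n\to P$ be types on $\cV$. Consider the following cases:

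(T1) $t_n=3n^{2/3}$, with suitable $\epsilon_n,\delta_n\to0$;

(T2) $\Gamma(P)>0$ and $t_n=\sigma\sqrt{n\Gamma(P)}$ for a fixed $\sigma>\tau$, with $\delta_n=\delta$ and suitable $\epsilon_n$ satisfying $\limsup\epsilon_n<\epsilon$;

(T3) the hypothesis of Theorem \ref{T2}(c) holds and $t_n$ is a suitable constant, with $\epsilon_n=0$ and $\delta_n=\delta$.

\noindent In each case, for large $n$ there are sets $F_c$, $c\in T_{P_n}$, with $W_c(F_c)\ge1-\epsilon_n$ and the following property. For every $x\in\cX^n$, any $\ell+1$ words $c$ with $W_x(F_c)>\delta_n$ lie in a common ball of radius $t_n$.
\end{lem}

Combine these lemmas with $t=t_n$, and set $D_m:=G_m\cap F_{c_m}$. Alice replaces each vertex in $c_m$ by a row within total variation $n^{-2}$. This changes her output distribution by at most $1/n$. The resulting deterministic code has list size $\sL$, and
\begin{equation}\label{perf}
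\epsilon_A\le W_c\{\iota_c\le T\}+\epsilon_n+2/n,\qquad\beta_\ell\le\delta_n\qquad(c\in T_{P_n}).
\end{equation}
The regions of a single-element decoder are disjoint. So the change of measure in the proof of Lemma \ref{L4} gives $\delta_B\le W_c\{\iota_c>T'\}+2^{T'}/\sM+1/n$ for every $T'$. By Lemma \ref{L1},
\begin{equation}\label{nd}
\liminf\tfrac1n\log\sM>I(P)\ \Rightarrow\ \delta_B\to0 .
\end{equation}
This implication holds for codewords of type $P_n$ over any finite set $\cE$.

\subsection{Proof of Theorem \ref{T1}}
\step{1}{Choice of parameters}
Let $\cE$ be finite and not noiseless. Consider pairs satisfying $0<R_2<R_1<H(P)$ and $R_1-R_2<I(P)$ for some $P$ of full support. By concavity, they are dense in $\cC(\cE)$, so it suffices to achieve them.

We may also assume $I(P)<R_1$. Otherwise, move $P$ along a segment toward a point mass. At the last point where $I(P)=R_1$, the support is still full, so $H(P)>R_1$. A point slightly beyond it satisfies all the required inequalities.

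Take types $P_n\to P$, $\sM=\lceil2^{nR_1}\rceil$, $\sL=\lceil2^{nR_2}\rceil$ and $\ell=1$. Take $T=nR_3$ with $R_1-R_2<R_3<I(P)$. For any $t=O(n^{2/3})$, Lemma \ref{L6} applies when $n$ is large. Also $W_c\{\iota_c\le T\}\to0$, and \eqref{nd} applies.

\step{2}{Bounded regions}
With $\cE=\cV$, case (T1), \eqref{perf} and \eqref{rel} give $\cC(\cV)\subset\cR_{s,d}\subset\cR_{s,s}$.

With $\cE=\cS$ we need another test. Let $w_u\le1$ be the density of $W_u$ with respect to $\nu:=\sum_uW_u$, and let $\|\cdot\|$ be the norm of $L^2(\nu)$. Put
\[
S_c(y):=\sum_i\big(\|w_{c_i}\|^2-w_{c_i}(y_i)\big),\qquad
\rho:=\tfrac12\min_{u\neq u'}\|w_u-w_{u'}\|^2>0 .
\]
If $c$ and $c'$ have the same type, then $\sum_i\|w_{c_i}\|^2=\sum_i\|w_{c'_i}\|^2$. Hence
\[
\E_{c'}S_c=\tfrac12\sum_i\|w_{c_i}-w_{c'_i}\|^2\ge\rho\,d(c,c'),
\]
and the mean is $0$ for $c'=c$. Take $t=2n^{2/3}/\rho$ and $D_m:=G_m\cap\{S_{c_m}\le n^{2/3}\}$. By (iii), the codewords are at distance more than $t$ from each other. Since $S_c$ has variance $O(n)$, Chebyshev's inequality gives $\epsilon_A,\delta_C\to0$. Thus $\cC(\cS)\subset\cR_{w,d}$.

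\step{3}{Auxiliary codes of arbitrarily large rate}
In each case where $\cC_\infty$ is claimed, we construct codes of any prescribed message rate, ignoring $\sL$ and $\delta_B$. They have $\epsilon_A\to0$, and $\delta_C\to0$ or $\beta_1\to0$ as appropriate.

For $\cR_{w,d}$ with $\cS$ infinite, choose $k$ distinct rows. Use Lemma \ref{L6} with a nearly uniform type and the sets $\{S_{c_m}\le n^{2/3}\}$ of Step 2. Every rate below $\log k$ is attained, and $k$ is arbitrary.

For $\cR_{w,s}$ with $C>0$, we use the theorem of Ahlswede and Dueck \cite{AD}. It states that a finite channel of positive capacity has stochastic codes with $\epsilon_A,\delta_C\to0$ and $\liminf\frac1n\log\log\sM>0$. Apply it to two distinct rows and a two-cell partition of $\cY$ that distinguishes them.

Now suppose that $\cK$ is not a polytope, and fix $k$. For a finite measurable partition of $\cY$, let $\cK'$ be the closed convex hull of the quantized rows. It is a compact subset of a simplex.

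On a finite-dimensional space of signed measures, some such quantization is injective, because a nonzero kernel can be reduced by refining the partition. If $\cS$ spans a finite-dimensional space, we can thus make $\cK'$ affinely isomorphic to $\cK$. It then has infinitely many extreme points. Otherwise we can make $\dim\cK'\ge k$. In both cases $\cK'$ has at least $k$ extreme points.

By Straszewicz's theorem \cite[Theorem 18.6]{Rock}, the exposed points of a compact convex set in Euclidean space are dense in its extreme points. So $\cK'$ has a set $\cE$ of $k$ exposed points. For each $u\in\cE$, there is a function $\xi_u$, constant on the cells, whose mean is nonnegative on $\cK'$ and vanishes only at $u$. By compactness, we can scale these functions so that
\[
\E_x(\xi_u+\xi_{u'})\ge1\qquad(x\in\cX,\ u\ne u').
\]

Greedy selection gives a code in $\cE^n$ with distances above $4n^{2/3}$ and rate tending to $\log k$. Put $S_c:=\sum_i\xi_{c_i}(y_i)$ and $D_m:=\{S_{c_m}\le n^{2/3}\}$. Alice uses rows whose quantizations are within $n^{-2}$ of the letters of $c_m$. Chebyshev's inequality gives $\epsilon_A\to0$. For every $x\in\cX^n$ we have $\E_x(S_c+S_{c'})\ge d(c,c')$. So at most one codeword has $\E_xS_c\le2n^{2/3}$, and Chebyshev's inequality gives $\beta_1\to0$.

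\step{4}{Achievability of $\cC_\infty$}
Let $0<R_1-R_2<C$ and $R_2>0$. Choose $\eta>0$ with $R_1-R_2<(1-\eta)C$. Take $\lceil2^{n(R_1-R_2)}\rceil$ groups of $\sL=\lceil2^{nR_2}\rceil$ messages each, and put $n':=\lceil\eta n\rceil$.

In the first $n-n'$ uses, Alice sends the group index by an ordinary channel code with vanishing maximal error. In the last $n'$ uses, she sends the whole message by an auxiliary code from Step 3. Bob lists those messages of the decoded group that the auxiliary decoder accepts.

The list size is at most $\sL$, and $\epsilon_A\to0$. Each acceptance probability is at most that of the auxiliary code, so $\delta_C$ or $\beta_1$ tends to $0$. Given the group, the output carries at most $n'C$ bits about the message. Fano's inequality therefore gives
\[
\delta_B\le\frac{n'C+1}{\log\sL}\to\frac{\eta C}{R_2}.
\]
A diagonal sequence with $\eta\to0$ achieves $(R_1,R_2)$. Such pairs are dense in $\cC_\infty$.\done

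\subsection{Proof of Theorem \ref{T2}}
Since $\beta_\ell$ is nonincreasing in $\ell$, it suffices to treat each fixed $\ell$. We take $\sL$ to be the smallest integer satisfying \eqref{d2}. In every case below, $0<I(P)<\lim\frac1n\log\sM$. So $\sL<\sM$ for large $n$, $\log\sL=\log\sM-T+O(\log n)$, and \eqref{nd} applies. We also use that the concave functions $H$ and $I$ are locally Lipschitz on the relative interior of each face of the simplex.

\step{1}{The flat part}
Choose $P\in\Pi_R$ with $H(P)>R$. Such $P$ are dense in $\Pi_R$, by mixing with a capacity-achieving distribution of entropy $H_0$. Choose types $P_n=P+O(1/n)$ with the same support as $P$. Then $I(P_n)=C-O(1/n)$. Use (T1), for which \eqref{d1} holds when $n$ is large, and take
\begin{equation}\label{thr}
T=nI(P_n)+\sqrt n\big(\sqrt{V(P)}\,\Phi^{-1}(\epsilon)-\eta\big),\qquad\eta>0 .
\end{equation}
By Lemma \ref{L1} and \eqref{perf}, the code is admissible for large $n$. Letting $\eta\to0$ and optimizing over $P$ proves (a).

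\step{2}{The curved part}
Put $P=P_R$. Use (T2) in case (b) and (T3) in case (c). Define $\Delta_n$ by
\[
n\Delta_n:=(1+1/\ell)b(t_n)+(k+1)\log n,
\]
and choose types $P_n=P_{R+\Delta_n}+O(1/n)$. By Lemma \ref{L2}, $P_n\to P$, condition \eqref{d1} holds for large $n$, and
\[
I(P_n)=f(R)-(\lambda_R+o(1))\Delta_n .
\]

In case (b), take $T=nI(P_n)-\sqrt{n\log n}$. Then $W_c\{\iota_c\le T\}\to0$, so the code is admissible for large $n$. Here
\[
b(t_n)=\big(\sigma/2+o(1)\big)\sqrt{n\Gamma(P)}\,\log n,
\]
and $\sigma\to\tau$ gives the required bound. In case (c), $n\Delta_n=O(\log n)$, and the threshold \eqref{thr} gives the bound in \eqref{gauss}.

\step{3}{The largest message set}
Take $P_n=P_{\rm uni}+O(1/n)$ and the largest $\sM$ allowed by \eqref{d1}. The tests and thresholds of Step 2, with $P=P_{\rm uni}$, give the lower bounds on $\sM_n^*$.\done

\subsection{Proof of Lemma \ref{L6}}
Draw $2\sM$ words independently and uniformly from $T_P$. Recall that $|T_P|\ge(n+1)^{-k}2^{nH(P)}$. Put $G'_m:=\{\iota_{c_m}>T\}$. Obtain $G_m$ from $G_m'$ by deleting the outputs that lie in more than $\sL$ of the sets $G'_j$. This gives (i).

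Let $\omega_m$ be the $W_{c_m}$-probability that the output lies in at least $\sL$ sets $G'_j$ with $j\neq m$. The average of $W_{c_m}$ over $c_m$ is at most $(n+1)^kW_P^{\otimes n}$, and $W_P^{\otimes n}(G'_j)\le2^{-T}$. Independence and Markov's inequality give
\[
\E\,\omega_m\le2\sM(n+1)^k2^{-T}/\sL\le(n+1)^{-2}.
\]
Hence $\Pr\{\omega_m>1/n\}\le1/4$.

Call $m$ crowded if some ball of radius $t$ contains $c_m$ and $\ell$ of the other drawn words. A union bound over its center and the other indices shows that this has probability at most
\[
2^{b(t)}\big(2\sM\,2^{b(t)}/|T_P|\big)^\ell\le4^{-\ell},
\]
where we used \eqref{d1}. So in some realization at least $\sM$ indices are not crowded and have $\omega_m\le1/n$. Keeping $\sM$ of them gives (ii) and (iii).\done

\subsection{Proof of Lemma \ref{L7}}
\step{1}{From an arbitrary input to a ball}
Fix $x\in\cX^n$ and write $W_{x_i}=\sum_{u\in\cV}\pi_i(u)W_u$. Let $Z$ have independent letters with laws $\pi_i$, and put
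\[
\mu(c):=\E\,d(Z,c)=\sum_i(1-\pi_i(c_i)).
\]
The variance of $d(Z,c)$ is at most $\mu(c)$. If $\mu(c)<\mu_0$, then $d(Z,c)$ exceeds
\begin{equation}\label{rad}
\mu_0+\sqrt{(\ell+2)\mu_0}
\end{equation}
with probability at most $1/(\ell+2)$. So any $\ell+1$ such words lie in a ball of radius \eqref{rad} about some value of $Z$. It remains to find $\mu_0$ such that \eqref{rad} is at most $t_n$, and $\mu(c)\ge\mu_0$ implies $W_x(F_c)\le\delta_n$.

\step{2}{Cases (T1) and (T2)}
Choose bounded functions satisfying \eqref{xi}. Put $S_c:=\sum_i\xi_{c_i}(y_i)$, $F_c:=\{S_c\le h\}$ and $v:=\sum_uP(u)\Var_u\xi_u$. The total variation between $W_{x_i}$ and $W_{c_i}$ is at most $1-\pi_i(c_i)$. Hence, uniformly in $x$ and $c$,
\[
\E_cS_c=0,\qquad \E_xS_c\ge\mu(c),\qquad \Var_xS_c=nv+o(n)+O(\mu(c)).
\]
For (T1), take $h=n^{2/3}$ and $\mu_0=2n^{2/3}$, and apply Chebyshev's inequality.

For (T2), Lemma \ref{L3} lets us make $v\ge\Gamma(P)$ arbitrarily close to $\Gamma(P)$. We can therefore choose $q_1>\Phi^{-1}(1-\epsilon)$ and $q_2>-\Phi^{-1}(\delta)$ with $(q_1+q_2)\sqrt v<\sigma\sqrt{\Gamma(P)}$. Take
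\[
h=q_1\sqrt{nv},\qquad \mu_0=(q_1+q_2)\sqrt{nv}.
\]
Then $W_c(F_c)\to\Phi(q_1)>1-\epsilon$. If $\mu_0\le\mu(c)\le n^{2/3}$, the Berry--Esseen theorem gives $W_x(F_c)\le\Phi(-q_2)+o(1)<\delta$. If $\mu(c)>n^{2/3}$, Chebyshev's inequality gives $W_x(F_c)=O(n^{-1/3})$.

\step{3}{Case (T3)}
For $u'\ne u$, some $W_u$-null set has positive $W_{u'}$-measure. Let $N_u$ be the union of one such set for each $u'$, and put $\rho:=\min_{u\ne u'}W_{u'}(N_u)>0$. Define $F_c:=\{y:y_i\notin N_{c_i}\text{ for all }i\}$. Then $W_c(F_c)=1$, and
\[
W_x(F_c)\le\prod_i\big[1-\rho(1-\pi_i(c_i))\big]\le\exp(-\rho\mu(c)).
\]
Take $\mu_0=\rho^{-1}\ln(1/\delta)$.\done

\section{Conclusion}
We have determined the four capacity regions of secure list decoding for all channels of finite capacity. The bounded regions satisfy a strong converse. At second order, strong security is free on the flat part of the boundary. When $\Gamma$ does not vanish, it costs $\Theta(\sqrt n\log n)$ bits on the curved part and at the largest message rate.

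The main remaining problem is the value of $\theta_n\in[1,2]$ for $\ell=1$. This factor of two is the gap between the Hamming and Gilbert--Varshamov bounds at distance of order $\sqrt n$. For the binary symmetric channel, take a largest binary code with distances above $2t_n$, with $t_n$ as in (T2). Its largest constant-composition subcode, with $D_m=F_{c_m}$, is admissible. So a converse that keeps $\theta_n$ away from $1$ would improve the leading term of the Hamming bound on redundancy. Theorem \ref{T2} also leaves open the corner $R=H_0$, and those channels with infinite $\cY$ to which neither (b) nor (c) applies.

\appendices
\section{Proof of Lemma \ref{L1}}
We have $\iota_u\le-\log P(u)$, and $W_u\{\iota_u<-s\}\le2^{-s}$ for $s\ge0$. Hence $\E_u|\iota_u|^3\le|\log P(u)|^3+O(1)$.

Let $P_n\to P$, and compute $\iota_u$ with $P_n$. If $P(u)>0$, then $\iota_u$ converges $W_u$-almost surely with bounded third moments, so its mean and variance converge. If $P(u)=0$, then $P_n(u)\E_u(1+\iota_u^2)\to0$. This proves continuity. It also shows that letters with $P(u)=0$ contribute $o(n)$ to the variance of $\iota_c$. To the other letters, apply Lyapunov's central limit theorem if $V(P)>0$, and Chebyshev's inequality if $V(P)=0$.\done

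\section{Proof of Lemma \ref{L2}}
Since $f$ is concave and $f(R)<f(H_0)$, we have $0<\lambda_R<\infty$. For $P\in\Pi_R$ and any $P'$,
\[
I(P')+\lambda_RH(P')\le f(H(P'))+\lambda_RH(P')\le f(R)+\lambda_RR\le I(P)+\lambda_RH(P).
\]
So $P$ is the unique maximizer of the strictly concave function $I+\lambda_RH$.

From a boundary point toward $P_{\rm uni}$, the slope of $H$ is $+\infty$, while that of the concave function $I$ is bounded below. Hence $P$ has full support. Finally, $f$ is continuous at $R$, so every limit point of $P_{R'}$ as $R'\to R$ lies in $\Pi_R$.\done

\section{Proof of Lemma \ref{L3}}
The divergence $\chi^2(W_Q\|W_u)$ is finite exactly when $Q$ is supported on letters of finite divergence from $W_u$. On that face of the simplex it is a polynomial in $Q$. So the minimum exists in $[0,\infty]$. It is nonzero because $u$ is a vertex.

We use the Hammersley--Chapman--Robbins formula
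\[
\chi^2(\mu\|\nu)=\sup_{\xi\text{ bounded}}\frac{(\E_\mu\xi-\E_\nu\xi)^2}{\Var_\nu\xi},\qquad \frac00:=0 .
\]
One inequality is Cauchy--Schwarz. For the other, take truncations of $d\mu/d\nu$, or the indicator of a $\nu$-null set. The formula shows that \eqref{xi} implies $\Var_u\xi_u\ge\gamma_u$.

Conversely, let $\gamma>\gamma_u$. Consider the convex set of vectors $(\E_{u'}\xi)_{u'\ne u}$, where $\xi$ is bounded, $\E_u\xi=0$ and $\Var_u\xi\le\gamma$. Suppose that it misses $(1,\infty)^{k-1}$. A separating hyperplane then gives a distribution $Q$ on $\cV\setminus\{u\}$ with $\E_{W_Q}\xi\le1$ for all such $\xi$. By scaling and the formula, $\chi^2(W_Q\|W_u)\le1/\gamma$. This contradicts $\gamma>\gamma_u$.\done

\end{document}
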